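\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[headings]{fullpage}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem{ex}[subsection]{Example}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{$\MakeLowercase{a}$-numbers in cofinal towers of unramified covers of curves}
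\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a curve of genus at least $2$ over an algebraically closed field of characteristic $p>0$. We show that the $a$-number of an unramified cover $Y$ of $X$ is $o(g_Y)$ as $Y$ runs through any cofinal tower, and that no better estimate in terms of the genus holds for all such towers. We deduce this from an approximation theorem of L\"uck type for coherent cohomology in characteristic $p$, with an error term that is uniform in the curve, the cover, and the sheaf.
\end{abstract}

\maketitle

\section{Introduction}
Let $X$ be a smooth, proper, connected curve of genus $g_X\ge2$ over an algebraically closed field $k$ of characteristic $p>0$, and let $Y\to X$ be an unramified cover of degree $d$, so that $g_Y-1=d(g_X-1)$. Write $f_Y$ for the $p$-rank of the Jacobian $J_Y$ and $a_Y$ for its $a$-number, i.e., the dimension of the kernel of Frobenius on $H^1(Y,\OO_Y)$. Then $Y$ is ordinary exactly when $a_Y=0$. The question we address is how large $a_Y$ can be, compared with $g_Y$, as $Y$ approaches the universal cover of $X$.

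Much is known for two kinds of Galois covers. When the group is a $p$-group, the Deuring--Shafarevich formula computes $f_Y$ and shows that $Y$ is ordinary if and only if $X$ is. Booher and Cais \cite{BC20} and Cais and Ulmer \cite{CU23} give restrictions on $a_Y$ in degree $p$, and Cais \cite{Cai22} shows that in a torsion-free $p$-adic Lie tower, $a_Y$ grows like some power of the degree. For abelian groups, write $X(N)$ for the maximal unramified abelian cover of $X$ of exponent $N$, where $p\nmid N$. Raynaud \cite{Ray82} proved that the bundle $B_X$ of locally exact differentials has a theta divisor, and Tamagawa \cite{Tam03} deduced that $f_{X(N)}/g_{X(N)}\to1$, and hence $a_{X(N)}/g_{X(N)}\to0$, as $N=p^s-1\to\infty$.

The abelian argument does not extend to general groups. Raynaud \cite{Ray00} later showed that the twist of $B_X$ by a representation of $\pi_1(X)$ need not have a theta divisor, and that even the generic curve has non-ordinary solvable covers of degree prime to $p$. This leaves open whether the estimate $a_Y=o(g_Y)$ survives when one passes to the whole fundamental group. Since $a_Y=h^0(Y,B_Y)$ and $B_Y$ is the pull back of $B_X$, this is a case of the approximation problem for coherent cohomology: do normalized dimensions of cohomology groups converge along a cofinal tower, and to what? Over $\mathbb C$, such questions are treated with $L^2$ methods, the model being L\"uck's theorem \cite{Luc94}. Those methods are not available in characteristic $p$. (See \cite{Luc16} for the topological version of the problem, and \cite{DL19} for coherent sheaves in abelian towers.) We solve the problem here for every coherent sheaf on $X$.

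\subsection*{Growth of $a$-numbers}
Set $X(N,0)=X$ and $X(N,n+1)=X(N,n)(N)$. Call a tower $\cdots\to Y_2\to Y_1\to X$ of unramified covers \emph{cofinal} if every unramified cover of $X$ is dominated by some $Y_i$. For a prime $\ell$, call it \emph{$\ell$-cofinal} if this holds for the unramified Galois covers of $\ell$-power degree. We put no condition on the $Y_i$ themselves: they need not be Galois, and their degrees may be divisible by $p$.

\begin{thm}\label{thm:a}
Let $\ell\ne p$ be a prime, let $s\ge1$, and let $m\ge s\ell^s$. Every unramified cover $Y$ of $X(\ell,m)$ satisfies
\[a_Y\le\frac{4(p-1)}{\ell^s}\,(g_Y-1).\]
In particular, $a_{Y_i}/g_{Y_i}\to0$ in every $\ell$-cofinal tower, and so in every cofinal tower.
\end{thm}

The bound is in terms of the depth $m$. The next result says that it cannot be replaced by a bound in terms of the genus.

\begin{thm}\label{thm:slow}
Let $\eta$ be any real function on the positive integers which tends to $0$. There is a cofinal tower over $X$ with $a_{Y_i}\ge\eta(g_{Y_i})\,g_{Y_i}$ for all $i$.
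\end{thm}

\subsection*{Approximation for coherent sheaves}
Let $\FF$ be a coherent sheaf on a curve $Z$, and let $r_j$ and $\mu_j$ be the ranks and slopes of the Harder--Narasimhan factors of $\FF/\FF_{tors}$. Writing $x^+=\max(x,0)$, define an integer
\[\tau(\FF):=\operatorname{length}(\FF_{tors})+\sum_jr_j\,(\mu_j-g_Z+1)^+.\]
This is the number of sections forced by applying Riemann--Roch to the Harder--Narasimhan filtration. On a deep cover, no sheaf has many more.

\begin{thm}\label{thm:sheaves}
With $\ell$, $s$, $m$, and $Y$ as in Theorem~\ref{thm:a}, every coherent sheaf $\FF$ on $Y$ satisfies
\[0\le h^0(Y,\FF)-\tau(\FF)\le\frac{4}{\ell^s}\,(g_Y-1)\rk\FF.\]
\end{thm}

Here $\FF$ need not come from $X$. For sheaves that do, we obtain the approximation theorem.

\begin{cor}\label{cor:approx}
Let $\ell\ne p$, let $\pi_i:Y_i\to X$ be an $\ell$-cofinal tower, and let $\FF$ be a coherent sheaf on $X$. Then
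\[\lim_{i\to\infty}\frac{h^0(Y_i,\pi_i^*\FF)}{\deg\pi_i}=\tau(\FF)
\quad\text{and}\quad
\lim_{i\to\infty}\frac{h^1(Y_i,\pi_i^*\FF)}{\deg\pi_i}=\tau(\FF)-\chi(\FF).\]
\end{cor}

Thus the limits exist, are independent of the tower, and are integers.

\subsection*{The case $\ell=p$}
For $n\ge1$, let $X^{[n]}$ be the smallest unramified Galois cover of $X$ that trivializes every local system of $\Fp$-vector spaces having an $n$-step filtration with constant graded pieces. We will see in Section~\ref{s:p} that it is a finite cover of $p$-power degree.

\begin{thm}\label{thm:p}
Let $Y$ be an unramified cover of $X^{[n]}$, of degree $d$ over $X$. Every coherent sheaf $\FF$ on $Y$ satisfies
\[0\le h^0(Y,\FF)-\tau(\FF)\le d\left(g_X-f_X+\frac{f_X}{n}\right)\rk\FF.\]
In particular, if $X$ is ordinary, the limit formulas in Theorem~\ref{thm:a} and Corollary~\ref{cor:approx} also hold in $p$-cofinal towers.
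\end{thm}

\subsection*{Ramified covers and higher dimensions}
The inequalities behind these theorems allow ramification, and this gives a tame version of Theorem~\ref{thm:a}. It applies, for example, to tame covers of $\mathbb P^1$ branched at three points.

\begin{thm}\label{thm:tame}
Let $Z$ be a curve of any genus, let $\Sigma\subset Z$ be a finite set with $2g_Z-2+|\Sigma|>0$, and let $\ell\ne p$. Let $Y_i\to Z$ be a tower of tame covers unramified outside $\Sigma$. Suppose that every Galois cover of $Z$ of $\ell$-power degree unramified outside $\Sigma$ is dominated by some $Y_i$. Then $a_{Y_i}/g_{Y_i}\to0$.
\end{thm}

The uniformity in Theorem~\ref{thm:sheaves} also allows us to treat several curves at once.

\begin{thm}\label{thm:products}
Let $P=X_1\times\cdots\times X_c$ be a product of curves of genus at least $2$, let $V\to P$ be a proper morphism, and let $\FF$ be a coherent sheaf on $V$. Let $\ell\ne p$, and let $T_i\to P$ be a tower of connected finite \'etale covers such that for each $m$, some $T_i$ dominates $\prod_tX_t(\ell,m)$. Then for every $q$, the limit
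\[\lim_{i\to\infty}\frac{h^q(V\times_PT_i,\FF)}{\deg(T_i/P)}\]
exists, and it is independent of the tower and of $\ell$.
\end{thm}

For instance, a smooth ample divisor $V\subset P$ with $c\ge3$ has the same fundamental group as $P$ by the Lefschetz theorem, so its normalized Hodge numbers converge in every cofinal tower.

\subsection*{Outline of the paper}
Sections~\ref{s:bundles} and \ref{s:abelian} collect what we need about vector bundles and abelian covers. The two main inequalities, Propositions~\ref{prop:l} and \ref{prop:p}, are proved in Sections~\ref{s:l} and \ref{s:p}. In both, we multiply the sections of a bundle on $Y$ by larger and larger spaces of functions coming from intermediate covers. This produces an increasing chain of subsheaves of the direct image, some step of which must be small. At that step, $H^1$ is small and Riemann--Roch gives the bound. The use of a small step in such a chain is adapted from the theory of Wong sequences for spaces of matrices \cite{IKQS15,BJP18}. Iterated abelian covers play a comparable role in Kielak's work on $L^2$-Betti numbers of groups \cite{Kie20}.

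The main theorems are deduced in Section~\ref{s:proofs}. In Section~\ref{s:comments} we prove Theorem~\ref{thm:slow}, give infinite towers in which $a_Y/g_Y$ stays bounded away from zero, and explain why our results do not determine $p$-ranks. Sections~\ref{s:tame} and \ref{s:products} contain the proofs of Theorems~\ref{thm:tame} and \ref{thm:products}.

\subsection*{Standing notation}
Throughout, a \emph{curve} is smooth, proper, and connected over $k$, and a \emph{cover} of curves is a finite separable morphism. The curve $X$ has genus $g_X\ge2$, and $N\ge2$ is an integer prime to $p$. We write $\mu_{max}(\MM)$ for the largest Harder--Narasimhan slope of a non-zero vector bundle $\MM$. When no confusion can arise, a sheaf and its pull back to a cover are denoted by the same letter.

\section{Vector bundles}\label{s:bundles}
Let $Z$ be a curve of genus at least $2$. We will often use that $H^1(Z,-)$ is right exact on coherent sheaves and vanishes on torsion sheaves.

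Pull back by a cover preserves semistability. (On a Galois closure, the maximal destabilizing subbundle is Galois invariant, so it descends.) It follows that
\begin{equation}\label{eq:tau}
\tau(\pi^*\FF)=\deg(\pi)\,\tau(\FF)\quad\text{if $\pi$ is unramified.}
\end{equation}

\begin{lemma}\label{lemma:slope}
Let $\pi:Y\to Z$ be a cover of degree $d$ and let $\MM$ be a non-zero vector bundle on $Y$. Every subsheaf $\cS\subset\pi_*\MM$ satisfies $\deg\cS\le\mu_{max}(\MM)\rk(\cS)/d$.
\end{lemma}

\begin{proof}
It suffices to treat the maximal destabilizing subsheaf $\cS$. Then $\pi^*\cS$ is semistable of slope $d\mu(\cS)$, and by adjunction it has a non-zero map to $\MM$. So $d\mu(\cS)\le\mu_{max}(\MM)$.
\end{proof}

\begin{lemma}\label{lemma:h1}
Suppose that a coherent sheaf $\QQ$ on $Z$ receives a map from a direct sum of line bundles of degree $0$ which is surjective at the generic point. Then $h^1(\QQ)\le g_Z\rk\QQ$.
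\end{lemma}

\begin{proof}
Choose $\rk\QQ$ of the summands whose images span the generic fiber. The map from their sum to $\QQ$ has torsion cokernel, so it is surjective on $H^1$. Each summand has $h^1\le g_Z$.
\end{proof}

The next lemma is the usual first order argument in Brill--Noether theory and generic vanishing.

\begin{lemma}\label{lemma:generic}
Let $\EE$ be a vector bundle on $Z$ such that $h^0(\EE)\le h^0(\EE\otimes\LL)$ for all $\LL\in\Pic^0(Z)$. Let $\EE'\subset\EE$ be the subsheaf generated by global sections. Then $h^1(\EE)=h^1(\EE/\EE')$.
\end{lemma}

\begin{proof}
Twist $\EE$ by a Poincar\'e bundle on $Z\times J_Z$. Near the origin of $J_Z$, the cohomology of this family is computed, compatibly with base change, by a map $K^0\to K^1$ of finite free modules \cite[\S5]{Mum70}. By hypothesis the rank of this map is maximal at the origin, so it is constant nearby. As $J_Z$ is reduced, the cokernel is locally free there, and therefore the kernel is locally free and commutes with base change.

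It follows that every $w\in H^0(\EE)$ extends to the first order deformation of $\EE$ given by any tangent vector $\xi\in H^1(Z,\OO_Z)$. The obstruction to such an extension is $\xi\cup w\in H^1(\EE)$, so all these cup products vanish. In other words, the evaluation map $H^0(\EE)\otimes\OO_Z\to\EE$ is zero on $H^1$. Its image is $\EE'$, so $H^1(\EE')\to H^1(\EE)$ is zero by right exactness, and the lemma follows.
\end{proof}

Finally, let $F$ be the absolute Frobenius of $Z$ and let $B_Z=F_*\OO_Z/\OO_Z$. This is a vector bundle of rank $p-1$ with $\chi(B_Z)=0$, so it has slope $g_Z-1$. Its formation commutes with unramified pull back, and the long exact sequence of cohomology shows that $a_Z=h^0(B_Z)$. Raynaud's theorem \cite[Th\'eor\`eme~4.1.1]{Ray82} says that $h^0(B_Z\otimes\LL)=0$ for general $\LL\in\Pic^0(Z)$. Hence $B_Z$ has no subbundle with $\chi>0$, i.e., it is semistable. To summarize,
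\begin{equation}\label{eq:B}
a_Z=h^0(B_Z),\qquad\mu_{max}(B_Z)=g_Z-1,\qquad\tau(B_Z)=0.
\end{equation}

\section{Abelian covers}\label{s:abelian}
Let $Z$ be a curve of genus $g\ge2$, let $\iota:Z\to J=J_Z$ be an Abel--Jacobi embedding, and let $\Theta\subset J$ be a theta divisor. Recall that $\deg\iota^*\OO(\Theta)=g$ and that $\iota^*:\Pic^0(J)\to\Pic^0(Z)$ is an isomorphism.

The cover $\phi:Z(N)\to Z$ has degree $N^{2g}$ and is the pull back of $[N]:J\to J$ along $\iota$. So there is an embedding $\iota_N:Z(N)\to J$ with $[N]\circ\iota_N=\iota\circ\phi$. We have
\begin{equation}\label{eq:abelian}
\phi_*\OO_{Z(N)}\cong\bigoplus_{\LL\in\Pic^0(Z)[N]}\LL
\quad\text{and}\quad
\phi^*\Pic^0(Z)\subset\iota_N^*\Pic^0(J).
\end{equation}

The following lemma says that line bundles of degree $0$ on $Z$ all acquire sections on $Z(N)$ once we allow poles along a single divisor, whose degree is small relative to $\deg\phi$. Pulling back by $[N]$ in order to divide a polarization is a device used in \cite{Ray82} and \cite{Par05}.

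\begin{lemma}\label{lemma:divisor}
There is an effective divisor $D$ on $Z(N)$ of degree $gN^{2g-2}$ such that $(\phi^*\LL)(D)$ has a non-zero section for every $\LL\in\Pic^0(Z)$.
\end{lemma}

\begin{proof}
Since $[N]^*\Theta$ is algebraically equivalent to $N^2\Theta$, we have
\[N^2\deg\iota_N^*\OO(\Theta)=\deg\phi^*\iota^*\OO(\Theta)=gN^{2g}.\]
The bundles $\OO(\Theta)\otimes\alpha$ with $\alpha\in\Pic^0(J)$ are those of the translates of $\Theta$. A general translate does not contain $\iota_N(Z(N))$, so $\iota_N^*(\OO(\Theta)\otimes\alpha)$ has a non-zero section for general $\alpha$, and by semicontinuity for all $\alpha$. Let $D$ be the divisor of a non-zero section of $\iota_N^*\OO(\Theta)$. The second assertion of \eqref{eq:abelian} shows that $D$ has the required property.
\end{proof}

\section{Sections on covers of $X(N,n)$}\label{s:l}

\begin{prop}\label{prop:l}
Let $n\ge1$, and let $Y\to X$ be a cover of degree $d$, possibly ramified, which factors through $X(N,n)$. For every vector bundle $\MM$ of rank $r>0$ on $Y$,
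\[h^0(Y,\MM)\le r\bigl(\mu_{max}(\MM)-d(g_X-1)\bigr)^++rdg_X\left(\frac1n+\frac n{N^2}\right).\]
\end{prop}

\begin{proof}
For $0\le j\le n$, let $Z_j=X(N,j)$, with genus $g_j$ and function field $K_j$, and let $d_j$ be the degree of $\pi_j:Y\to Z_j$. Since $Z_j\to X$ is unramified,
\begin{equation}\label{eq:genera}
d_j(g_j-1)=d(g_X-1)\quad\text{and}\quad d_jg_j\le dg_X.
\end{equation}

We first discard a few sections. For $j<n$, apply Lemma~\ref{lemma:divisor} to $\phi_j:Z_{j+1}\to Z_j$, and let $D_j$ be the pull back to $Y$ of the resulting divisor. Then $\deg D_j=d_jg_j/N^2\le dg_X/N^2$. Setting
\[W:=H^0\bigl(Y,\MM(-D_0-\cdots-D_{n-1})\bigr),\]
we have
\begin{equation}\label{eq:W}
h^0(\MM)\le\dim_kW+rdg_X\,n/N^2.
\end{equation}

Next we choose a level of the tower. Let $W_j$ be the $K_j$-span of $W$ in the generic fiber of $\MM$, and let
\[\rho_j:=\frac{\dim_{K_0}W_j}{d}.\]
The $W_j$ increase with $j$, so $0\le\rho_0\le\cdots\le\rho_n\le r$. Fix an index $j<n$ with
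\[\rho_{j+1}-\rho_j\le r/n.\]
As vector spaces over $K_j$, the spaces $W_j$ and $W_{j+1}$ have dimensions $d_j\rho_j$ and $d_j\rho_{j+1}$. Let $\cS\subset\pi_{j*}\MM$ be the saturated subsheaf with generic fiber $W_{j+1}$. Choose a divisor $C$ of degree $0$ on $Z_j$ for which $h^0(\cS(C))$ is as small as possible, and put $\EE=\cS(C)$. Then Lemma~\ref{lemma:generic} applies to $\EE$.

We claim that the twist by $C$ does not destroy the sections in $W$. By Lemma~\ref{lemma:divisor}, there is a non-zero $u\in K_{j+1}$ with
\[\dv_Y(u)+\pi_j^*C+D_j\ge0.\]
Elements of $W$ vanish along $D_j$, so
\[uW\subset H^0\bigl(Y,\MM(\pi_j^*C)\bigr)=H^0\bigl(Z_j,(\pi_{j*}\MM)(C)\bigr).\]
Because $u\in K_{j+1}$, we also have $uW\subset W_{j+1}$, and as $\cS$ is saturated, we conclude that $uW\subset H^0(\EE)$. In particular,
\begin{equation}\label{eq:WE}
\dim_kW\le h^0(\EE)=\chi(\EE)+h^1(\EE).
\end{equation}

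Let $\EE'\subset\EE$ be the subsheaf generated by global sections. Its generic fiber contains $uW_j$, which has dimension $d_j\rho_j$ over $K_j$, so
\[\rk(\EE/\EE')\le d_j(\rho_{j+1}-\rho_j)\le d_jr/n.\]
Multiplication gives a map $\phi_{j*}\OO_{Z_{j+1}}\otimes_kW\to\cS$, which is surjective at the generic point by the definition of $W_{j+1}$. By \eqref{eq:abelian}, its source is a direct sum of line bundles of degree $0$, and this remains true after twisting by $C$. So Lemma~\ref{lemma:h1} applies to $\EE/\EE'$. Together with Lemma~\ref{lemma:generic} and \eqref{eq:genera}, it gives
\begin{equation}\label{eq:h1E}
h^1(\EE)=h^1(\EE/\EE')\le g_jd_jr/n\le rdg_X/n.
\end{equation}

Lastly, $\cS$ has rank $d_j\rho_{j+1}$, so Lemma~\ref{lemma:slope} and \eqref{eq:genera} give
\begin{equation}\label{eq:chiE}
\chi(\EE)=\chi(\cS)\le\rho_{j+1}\bigl(\mu_{max}(\MM)-d_j(g_j-1)\bigr)\le r\bigl(\mu_{max}(\MM)-d(g_X-1)\bigr)^+.
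\end{equation}
Combining \eqref{eq:W}--\eqref{eq:chiE} proves the proposition.
\end{proof}

\section{Sections on covers of $X^{[n]}$}\label{s:p}
For $p$-covers, generic twisting is replaced by the fact that classes in $H^1(X,\Fp)$ die on unramified covers. We use the filtration of the regular representation by the kernels of the powers of the augmentation ideal. For a cyclic group of order $p$ with generator $\gamma$, this is the filtration by kernels of powers of $\gamma-1$, which is applied to differentials in \cite{BC20} and to Dieudonn\'e modules in \cite{CU23}.

Let $\Pi=\pi_1(X)$. We identify local systems of $\Fp$-vector spaces on $X$ with finite $\Fp[\Pi]$-modules; this identification respects $H^1$. Let $C$ be the space of continuous functions $\Pi\to\Fp$, with $\Pi$ acting by right translation. Define submodules $\bL_i\subset C$ by
\[\bL_0=0\quad\text{and}\quad\bL_{i+1}/\bL_i=(C/\bL_i)^\Pi.\]
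Thus $\bL_1=C^\Pi$ consists of the constants. Since $C$ is coinduced, $H^1(\Pi,C)=0$, and so for $i\ge1$ the connecting map $\bL_{i+1}/\bL_i\to H^1(\Pi,\bL_i)$ is bijective. As $H^1(\Pi,\Fp)$ is finite, it follows by induction that every $\bL_i$ is finite. It also follows that
\begin{equation}\label{eq:dies}
H^1(X,\bL_i)\to H^1(X,\bL_{i+1})\quad\text{is zero for all $i\ge0$.}
\end{equation}

Every finite module embeds in a direct sum of copies of $C$, and if it has an $n$-step filtration with trivial graded pieces, it lands in the corresponding sum of copies of $\bL_n$. Hence $\psi:X^{[n]}\to X$ is the cover attached to the kernel $\Pi_n$ of the action on $\bL_n$. This action is unipotent, so $\Pi/\Pi_n$ is a finite $p$-group. Functions in $\bL_n$ factor through $\Pi/\Pi_n$, so $\bL_n\subset\psi_*\Fp$, and we obtain a chain of vector bundles
\begin{equation}\label{eq:chain}
\OO_X=\bL_1\otimes\OO_X\subset\cdots\subset\bL_n\otimes\OO_X\subset\psi_*\OO_{X^{[n]}}
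\end{equation}
in which each $(\bL_{i+1}/\bL_i)\otimes\OO_X$ is a trivial bundle.

\begin{lemma}\label{lemma:etale-classes}
Let $\bL$ be a unipotent local system of $\Fp$-vector spaces on $X$, and let $\cS$ be a coherent quotient of $\bL\otimes\OO_X$. The cokernel of
\[H^1(X,\bL)\otimes_{\Fp}k\to H^1(X,\cS)\]
has dimension at most $(g_X-f_X)\rk\cS$.
\end{lemma}

\begin{proof}
Artin--Schreier theory shows that $H^2(X,\Fp)=0$ and that $H^1(X,\Fp)$ spans a subspace of dimension $f_X$ in $H^1(X,\OO_X)$. If $\bL=\Fp$, then $\cS$ is either $\OO_X$ or torsion, and the claim follows.

In general, we argue by induction on the rank. Choose an exact sequence $0\to\bL'\to\bL\to\bL''\to0$ with $\bL'$ and $\bL''$ unipotent of smaller rank. Let $\cS'\subset\cS$ be the image of $\bL'\otimes\OO_X$, and let $\cS''=\cS/\cS'$. Since $H^2(X,\bL')=0$, the map $H^1(\bL)\to H^1(\bL'')$ is surjective. So the cokernels for $(\bL',\cS')$, $(\bL,\cS)$, and $(\bL'',\cS'')$ form a sequence which is exact in the middle. The bound follows because rank is additive.
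\end{proof}

\begin{prop}\label{prop:p}
Let $\pi:Y\to X$ be a cover of degree $d$, possibly ramified, which factors through $X^{[n]}$. For every vector bundle $\MM$ of rank $r>0$ on $Y$,
\[h^0(Y,\MM)\le r\bigl(\mu_{max}(\MM)-d(f_X-1)\bigr)^++\frac{rdf_X}{n}.\]
\end{prop}

\begin{proof}
Let $W=H^0(Y,\MM)$. The bundles in \eqref{eq:chain} act on $\pi_*\MM$ by multiplication. For $0\le i\le n$, let $\cS_i$ be the image of
\[(\bL_i\otimes\OO_X)\otimes_kW\to\pi_*\MM.\]
Then $0=\cS_0\subset\cdots\subset\cS_n\subset\pi_*\MM$, so there is an $i<n$ such that
\[t:=\rk(\cS_{i+1}/\cS_i)\le rd/n.\]
Put $\cS=\cS_{i+1}$. Since $\cS$ contains $\cS_1$, we have $H^0(X,\cS)=W$.

A basis of $W$ presents $\cS_i$ as a quotient of $\bL_i^{\oplus w}\otimes\OO_X$, where $w=\dim W$. By \eqref{eq:dies}, the classes coming from $H^1(\bL_i^{\oplus w})$ die in $H^1(\cS)$. Lemma~\ref{lemma:etale-classes} therefore shows that the image of $H^1(\cS_i)\to H^1(\cS)$ has dimension at most $(g_X-f_X)\rk\cS_i$. The sheaf $\cS/\cS_i$ is a quotient of a trivial bundle, so it has $h^1\le g_Xt$ by Lemma~\ref{lemma:h1}. Thus
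\[h^1(\cS)\le(g_X-f_X)\rk\cS_i+g_Xt=(g_X-f_X)\rk\cS+f_Xt,\]
and Riemann--Roch gives
\[\dim W\le\deg\cS-(f_X-1)\rk\cS+f_Xt.\]
The proposition now follows from Lemma~\ref{lemma:slope} and the bounds $\rk\cS\le rd$ and $t\le rd/n$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:a}, \ref{thm:sheaves}, and \ref{thm:p}}\label{s:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:sheaves}]
We first check that $Y\to X$ factors through $X(N,n)$ with $N=n=\ell^s$. For an open subgroup $H\subset\pi_1(X)$, write $\Phi_N(H)$ for the closure of $[H,H]H^N$. This operation preserves inclusions, and $X(N,n)$ corresponds to $\Phi_N^n(\pi_1(X))$. The image of $\Phi_\ell^s(H)$ in $H^{ab}$ is $\ell^sH^{ab}$, so $\Phi_\ell^s(H)\subset\Phi_N(H)$. By induction, $\Phi_\ell^{sn}(\pi_1(X))\subset\Phi_N^n(\pi_1(X))$, and the claim follows as $m\ge sn$.

Let $d$ be the degree of $Y\to X$. Then $d(g_X-1)=g_Y-1$ and $dg_X\le2(g_Y-1)$. So for $\MM$ semistable of rank $r$ and slope $\mu$, Proposition~\ref{prop:l} reads
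\[h^0(\MM)\le r(\mu-g_Y+1)^++4\ell^{-s}(g_Y-1)r.\]
Summing over the Harder--Narasimhan factors of $\FF/\FF_{tors}$ and adding the length of $\FF_{tors}$ gives the upper bound.

For the lower bound, let $\FF^+\subset\FF$ be the subsheaf made up of $\FF_{tors}$ and the factors of slope $>g_Y-1$. Then $h^0(\FF)\ge h^0(\FF^+)\ge\chi(\FF^+)=\tau(\FF)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:a} and Corollary~\ref{cor:approx}]
By \eqref{eq:B}, the bound on $a_Y$ is the case $\FF=B_Y$ of Theorem~\ref{thm:sheaves}. Each $X(\ell,m)$ is Galois over $X$ of $\ell$-power degree, so in an $\ell$-cofinal tower it is dominated by $Y_i$ for all large $i$. We may therefore let $s\to\infty$ with $i$, and this gives $a_{Y_i}/g_{Y_i}\to0$.

In the same way, Theorem~\ref{thm:sheaves} and \eqref{eq:tau} give
\[0\le\frac{h^0(Y_i,\pi_i^*\FF)}{\deg\pi_i}-\tau(\FF)\le4\ell^{-s}(g_X-1)\rk\FF\]
for each $s$ and all large $i$. This proves the formula for $h^0$, and the one for $h^1$ follows from $\chi(\pi_i^*\FF)=\deg(\pi_i)\chi(\FF)$.
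\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:p}]
We have
\[\bigl(\mu-d(f_X-1)\bigr)^+\le(\mu-g_Y+1)^++d(g_X-f_X).\]
The inequalities thus follow from Proposition~\ref{prop:p} by summing over Harder--Narasimhan factors as above. If $X$ is ordinary, the error term is $dg_X\rk(\FF)/n$, and in a $p$-cofinal tower we may let $n\to\infty$ with $i$.
\end{proof}

\section{Comments and examples}\label{s:comments}

\subsection{Slow convergence}
Theorem~\ref{thm:slow} rests on Raynaud's construction of twists of $B_X$ without a theta divisor \cite{Ray00}. We include a proof of the form we need. It uses two published facts. First, a curve of genus at least $2$ has an unramified cover of degree divisible by $p$ \cite[\S4.3]{Ray82}. Second, a vector bundle of rank $r$ and slope $\mu$ on a curve of genus $g$ has a line subbundle of degree at least $\mu-g(r-1)/r$ \cite{MS85}.

\begin{lemma}\label{lemma:raynaud}
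For every curve $Z$ of genus at least $2$, there is a $c>0$ such that $Z$ has unramified covers $Y$ of arbitrarily large genus with $a_Y\ge cg_Y$.
\end{lemma}

\begin{proof}
Replacing $Z$ by an unramified cover of large degree divisible by $p$, we may assume that $g=g_Z$ is prime to $p$ and at least $2p$. Then $B_Z$ has a line subbundle of degree at least $g/(p-1)-1\ge1$, so it has an invertible subsheaf $\cA$ of degree $1$.

Use the notation of Section~\ref{s:abelian} with $N=g$, and let $\HH=\iota_g^*\OO(g\Theta)$. Since $[g]^*\Theta$ is algebraically equivalent to $g^2\Theta$ and $[g]^*$ is surjective on $\Pic^0(J)$, we have $\OO(g^2\Theta)\cong[g]^*(\OO(\Theta)\otimes\beta)$ for some $\beta\in\Pic^0(J)$. So $\HH^g$ is the pull back of a line bundle of degree $g$ on $Z$. As $\Pic^0(Z)$ is divisible, $\HH^g\cong\phi^*(\cA')^g$ for some $\cA'$ of degree $1$. The bundle $\HH^{-1}\otimes\phi^*\cA'$ has order prime to $p$, so it becomes trivial on an unramified cover $Z'$ of $Z(g)$.

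Now let $\LL\in\Pic^0(Z)$. By \eqref{eq:abelian}, the pull back of $\cA\otimes\LL$ to $Z'$ is also the pull back of $\OO(g\Theta)\otimes\alpha$ for some $\alpha\in\Pic^0(J)$. The latter is globally generated because $g\ge2$. Therefore
\[h^0(Z',B_{Z'}\otimes\LL)\ge h^0(Z',\cA\otimes\LL)\ge1\quad\text{for all $\LL\in\Pic^0(Z)$.}\]
For $M$ prime to $p\deg(Z'/Z)$, the curve $Y=Z'\times_ZZ(M)$ is connected, and \eqref{eq:abelian} gives
\[a_Y=\sum_{\LL\in\Pic^0(Z)[M]}h^0(Z',B_{Z'}\otimes\LL)\ge M^{2g}.\]
Since $g_Y=M^{2g}(g_{Z'}-1)+1$, we may take $c=1/g_{Z'}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slow}]
The group $\pi_1(X)$ is topologically finitely generated, so we may list the unramified covers of $X$ as $C_1,C_2,\dots$. Start with $Y_0=X$. Given $Y_{i-1}$, let $Z$ be an unramified cover dominating both $Y_{i-1}$ and $C_i$. Let $Y_i$ be a cover of $Z$ as in Lemma~\ref{lemma:raynaud}, with genus so large that $\eta(g_{Y_i})\le c$. The resulting tower has the required properties.
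\end{proof}

\subsection{Towers which are not cofinal}
Let $\varphi:Z\to X$ be any cover, possibly ramified, and let $Y_i\to X$ be $\ell$-cofinal with $\ell\ne p$. Applying Corollary~\ref{cor:approx} to $\varphi_*B_Z$ and using flat base change, we find
\[\lim_{i\to\infty}\frac{a(Z\times_XY_i)}{\deg(Y_i/X)}=\tau(\varphi_*B_Z),\]
where the $a$-number is summed over connected components. So this limit always exists and is an integer. It can be positive, which shows that Theorem~\ref{thm:a} does not extend to all infinite unramified towers.

\begin{ex}
Let $D$ be a reduced divisor of degree $p+1$ on $X$, choose $\LL$ with $\LL^{p+1}\cong\OO_X(D)$, and let $Z\to X$ be the associated cyclic cover of degree $p+1$. For an unramified cover $Y\to X$ of degree $d$, the curve $Z_Y=Z\times_XY$ is a connected unramified cover of $Z$ of degree $d$, and
\[H^1(Z_Y,\OO)=\bigoplus_{j=0}^pH^1(Y,\LL^{-j}).\]
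Since $p^2\equiv1\pmod{p+1}$, Frobenius carries the summand $j=p$, of dimension $d(g_X-1+p)$, into the summand $j=1$, of dimension $dg_X$. Hence $a_{Z_Y}\ge(p-1)d$ for every $Y$.
\end{ex}

\subsection{Ekedahl--Oort types and $p$-ranks}
If $[\psi_1,\dots,\psi_{g_Y}]$ is the Ekedahl--Oort type of $J_Y[p]$, then $i-a_Y\le\psi_i\le i$ for all $i$. So in a cofinal tower, the Ekedahl--Oort type rescaled by $g_Y$ converges uniformly to the ordinary type. Similarly, the kernel of any fixed power of the Cartier operator has dimension $o(g_Y)$.

This does not determine the $p$-rank. The $a$-number counts the nilpotent Jordan blocks of Frobenius on $H^1(Y,\OO_Y)$, whereas $g_Y-f_Y$ is their total size. We do not know whether $f_Y/g_Y\to1$ in every cofinal tower.

\section{Applications to tame covers}\label{s:tame}

\begin{proof}[Proof of Theorem~\ref{thm:tame}]
By Theorem~\ref{thm:a}, we may assume that $\Sigma$ is not empty. If $|\Sigma|=1$, then $g_Z\ge1$, and we replace $Z$ by its maximal unramified abelian cover of exponent $\ell$ and $\Sigma$ by its preimage. The hypothesis on the tower is preserved, because a Galois $\ell$-cover of the new curve has Galois closure of $\ell$-power degree over the old one. So we may assume that $|\Sigma|\ge2$.

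Let $e>3$ be a power of $\ell$, and let $X\to Z$ be the maximal abelian cover of exponent $e$ unramified outside $\Sigma$. Since $|\Sigma|\ge2$, it has ramification index $e$ over every point of $\Sigma$. Let $d'$ be its degree and $\Sigma'\subset X$ the preimage of $\Sigma$. The hypothesis on $(Z,\Sigma)$ implies that $2g_Z-2+|\Sigma|\ge|\Sigma|/3$, so
\[2g_X-2+|\Sigma'|=d'(2g_Z-2+|\Sigma|)\ge d'|\Sigma|/3=e|\Sigma'|/3.\]
Thus $g_X\ge2$ and $|\Sigma'|\le6(g_X-1)/(e-3)$.

The curve $X(e,e)$ is Galois over $Z$ of $\ell$-power degree, so $Y=Y_i$ dominates it for all large $i$. Let $d$ be the degree of $Y\to X$. This cover is tame and unramified outside $\Sigma'$, so
\[0\le g_Y-1-d(g_X-1)\le\frac{d|\Sigma'|}2\le\frac{3(g_Y-1)}{e-3}.\]
Applying Proposition~\ref{prop:l} to $B_Y$ with $N=n=e$, and using \eqref{eq:B} and $dg_X\le2(g_Y-1)$, we obtain
\[a_Y\le(p-1)\left(\frac3{e-3}+\frac4e\right)(g_Y-1).\]
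Letting $e\to\infty$ proves the theorem.
\end{proof}

\section{Applications to products of curves}\label{s:products}
In this section, finite \'etale covers are allowed to be disconnected. We begin with a crude bound.

\begin{lemma}\label{lemma:linear}
Let $P$ be a product of curves over an algebraically closed field, and let $\KK$ be a complex on $P$ with bounded coherent cohomology. There is a constant $C$ such that $h^j(T,\KK)\le C\deg(T/P)$ for all $j$ and all finite \'etale $T\to P$.
\end{lemma}

\begin{proof}
We may assume that $T$ is connected and, by the hypercohomology spectral sequence, that $\KK$ is a sheaf. Let $\OO(1)$ be an exterior product of ample line bundles, and first take $\KK=\OO(-b)$ with $b>0$. Since $\pi_1(P)$ is the product of the fundamental groups of the factors, $T$ is the quotient of a product of curves by a free action of a finite group. The K\"unneth formula and the Hochschild--Serre spectral sequence show that $H^j(T,\OO(-b))=0$ for $j<\dim P$. The remaining group has dimension $|\chi(T,\OO(-b))|=\deg(T/P)\,|\chi(P,\OO(-b))|$.

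Any coherent sheaf $\KK$ fits in an exact sequence $0\to\KK'\to\OO(-b)^{\oplus w}\to\KK\to0$ with $b>0$, and then
\[h^j(T,\KK)\le w\,h^j(T,\OO(-b))+h^{j+1}(T,\KK').\]
The lemma follows by descending induction on $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:products}]
Let $\KK$ be the derived direct image of $\FF$ on $P$. For $T\to P$ finite \'etale, put
\[\beta(T):=\frac{h^q(T,\KK)}{\deg(T/P)}=\frac{h^q(V\times_PT,\FF)}{\deg(T/P)}.\]
Fix $s$, let $m=s\ell^s$, and say that $T$ is \emph{deep} if $T\to P$ factors through $\prod_tX_t(\ell,m)$. We claim that there is a constant $C'$, depending only on $P$ and $\KK$, such that
\begin{equation}\label{eq:one-factor}
\bigl|\beta(T\times_{X_t}Y)-\beta(T)\bigr|\le C'\ell^{-s}
\end{equation}
whenever $T$ is deep and $Y\to X_t$ is an unramified cover of one of the factors.

Let $X'=X_t(\ell,m)$, of degree $e$ over $X_t$, and let $\GG^j$ be the $j$-th higher direct image of $\KK$ under $T\to X'$. Then $e\rk\GG^j$ is the dimension of the $j$-th cohomology of $\KK$ on the geometric generic fiber of $T\to X_t$. That fiber is an \'etale cover of degree $\deg(T/P)$ of the product of the other curves, so by Lemma~\ref{lemma:linear},
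\[e\rk\GG^j\le C\deg(T/P),\]
with $C$ independent of $T$ and $m$.

Put $Y'=X'\times_{X_t}Y$ and $y=\deg(Y/X_t)$. Flat base change and the Leray spectral sequence give
\[h^q(T\times_{X_t}Y,\KK)=h^0(Y',\GG^q)+h^1(Y',\GG^{q-1}).\]
Theorem~\ref{thm:sheaves} applies to each component of $Y'$. Using \eqref{eq:tau}, we find that
\[\frac{h^q(T\times_{X_t}Y,\KK)}{y}-\Bigl(\tau(\GG^q)+\tau(\GG^{q-1})-\chi(\GG^{q-1})\Bigr)\]
lies between $0$ and
\[4\ell^{-s}e(g_{X_t}-1)\bigl(\rk\GG^q+\rk\GG^{q-1}\bigr)\le8C(g_{X_t}-1)\ell^{-s}\deg(T/P).\]
The subtracted term does not depend on $Y$. Comparing with the case $Y=X_t$ proves \eqref{eq:one-factor}.

A cover of a deep cover is deep, so we may apply \eqref{eq:one-factor} to each factor in turn. This gives
\[\bigl|\beta(T\times_PU)-\beta(T)\bigr|\le cC'\ell^{-s}\]
for every product $U$ of unramified covers of the $X_t$. If $U$ is a product of Galois covers which dominates the connected cover $T$, then $T\times_PU$ is a disjoint union of copies of $U$, and so $|\beta(U)-\beta(T)|\le cC'\ell^{-s}$.

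Any two connected covers are dominated by a common such $U$. Hence if $T$ is deep for $(\ell,s)$ and $\tilde T$ is deep for $(\tilde\ell,\tilde s)$, then
\[|\beta(T)-\beta(\tilde T)|\le cC'\bigl(\ell^{-s}+\tilde\ell^{-\tilde s}\bigr).\]
This shows that $\beta(T_i)$ is a Cauchy sequence, and that its limit depends neither on the tower nor on $\ell$.
\end{proof}

\end{document}
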